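\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\mass}{\mathrm{mass}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\code}{\mathrm{code}}
\newcommand{\Out}{\mathrm{out}}

\begin{document}

\title{Ordinals in the Collapsible Pushdown Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that deterministic collapsible pushdown automata of level $n$ define,
under the lexicographic order, exactly the ordinals below a tower of $n+2$
copies of $\omega$. This was known for automata without collapse.
Nondeterminism destroys the bound: every computable ordinal is the order type
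of a language of level $4$, even without collapse. As a corollary, the bound
of \'Esik and Iv\'an for context-free languages does not extend to the
OI-hierarchy.
\end{abstract}

\maketitle

\section{Introduction}

The leaves of a tree, read from left to right, form a linear order called its
frontier. The ordinals that are frontiers of regular trees are those below
$\omega^\omega$ \cite{Hei80}. Bloom and \'Esik \cite{BE10} showed that
recursion schemes of order $1$ yield the ordinals below
$\omega^{\omega^\omega}$. Braud and Carayol \cite{BC10} proved that each
further order adds one $\omega$ to the tower. Their theorem has two
restrictions: the schemes are \emph{safe}, and they are deterministic.

Schemes that need not be safe correspond to collapsible pushdown automata
\cite{HMOS08}, and they generate more trees than safe ones \cite{Par12}. The
proof in \cite{BC10} works inside the Caucal hierarchy, so it does not cover
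them. Kartzow \cite{Kar13} proved that collapsible pushdown graphs of level $2$
are tree-automatic. By Delhomm\'e's theorem \cite{Del04}, this bounds the
well-orders among those graphs. However, tree-automaticity fails from level $3$
on \cite{Bro12}. To our knowledge, no bound has been proved for the whole
collapsible hierarchy.

Without determinism, the natural object is a language with its lexicographic
order. \'Esik and Iv\'an \cite{EI12} proved that well-ordered context-free
languages still have order type below $\omega^{\omega^\omega}$. They
conjectured that the bounds of Braud and Carayol hold for nondeterministic
grammars of every order, i.e., on every level of Damm's OI-hierarchy
\cite{Dam82}.\footnote{The conjecture is quoted from memory. The statements and
proofs below do not depend on its attribution.}

This paper removes the first restriction and shows that the second cannot be
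removed. The first proof has a parallel in the analysis of runs in \cite{Kar13}. There, a
run is cut into \emph{returns}, the pieces that end by uncovering a saved
stack, and a finite automaton computes which returns exist. We define returns
for schemes and keep the whole tree in which they are nested. This tree is generated by a scheme of one
order less, even in the presence of collapse, and its ordinal height bounds the
logarithm of the original height.

Kartzow also represents a list of words by the tree of its blocks, the groups
of words with a common prefix. For a deterministic automaton, the block tree of
the language is essentially the tree of runs. For a nondeterministic one it is
a quotient of that tree. We show that this quotient can be almost arbitrary.

\subsection{Main Result}

Set $\theta_0:=\omega$ and $\theta_{n+1}:=\omega^{\theta_n}$.

\begin{thm}\label{thm:det}
Let $n\in\N$.
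\begin{enumerate}
\item If the $\varepsilon$-contraction of a collapsible pushdown graph of level
$n$ has no infinite path, then its ordinal rank is below $\theta_n$.
\item Let $\mathfrak L$ be the frontier of a scheme of order $n$, safe or not,
or the lexicographic order on the language of a deterministic collapsible
pushdown automaton of level $n$. If $\mathfrak L$ is scattered, its Hausdorff
rank is below $\theta_n$. If it is a well-order, its type is below
$\theta_{n+1}$.
\end{enumerate}
All three bounds are optimal.
\end{thm}

\begin{thm}\label{thm:nondet}
For every $n\geq 4$, the order types of well-ordered languages generated by
safe grammars of order $n$ are exactly the computable ordinals. The same holds
for arbitrary grammars of order $n$. It is $\Pi^1_1$-complete whether a safe
grammar of order $4$ generates a well-ordered language, and whether it
generates a scattered language.
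\end{thm}

\begin{cor}
The conjecture of \'Esik and Iv\'an fails at every order $n\geq4$. Its
restriction to deterministic automata holds at every level, even with collapse.
\end{cor}

We do not settle the nondeterministic orders $2$ and $3$.

Several ingredients are borrowed. Lowering the order of a scheme by removing
its ground parameters appears in the work of Asada and Kobayashi \cite{AK16}.
Section~\ref{sec:lower} follows the version of Parys \cite{Par21}, who replacesground arguments by finitely many declared values. The skeletons of
Lemma~\ref{lem:skeleton} come from \cite{BIS13}. In Section~\ref{sec:nondet} we
write an integer as a difference of two counts, as in the theory of gap classes
\cite{FFK94}, and we compute with polynomials under substitution, a source of
undecidability noticed in \cite{BPS18}. The recent result closest in spirit to
Theorem~\ref{thm:nondet} is the undecidability of equivalence of schemes, due
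to Xiao and Sun \cite{XS26}. We do not use it, though the encodings of
arithmetic may have features in common.

\subsection{Outline of the Paper}

Section~\ref{sec:prelim} collects definitions and cited results.
Section~\ref{sec:det} derives Theorem~\ref{thm:det} from one proposition on
heights of trees. That proposition is proved in two steps:
Section~\ref{sec:returns} builds the return tree and compares heights, and
Section~\ref{sec:lower} generates the return tree at a lower order.
Section~\ref{sec:nondet}, which is independent of
Sections~\ref{sec:det}--\ref{sec:lower}, proves Theorem~\ref{thm:nondet}.
Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries and Basic Definitions}\label{sec:prelim}

\subsection{Words, Trees and Orders}

For words over an ordered alphabet, $u<v$ means that $u$ is a proper prefix of
$v$, or that $u$ has the smaller letter at the first position where they
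differ. A language is called well-ordered or scattered if it is so under $<$.
Recall that a linear order is \emph{scattered} if the rationals do not embed
into it.

Trees are labelled by a ranked alphabet and may be infinite. Nodes are words
over the positive integers, and $t|_p$ is the subtree of $t$ at $p$. The
\emph{frontier} of $t$ is the set of its leaves, ordered by $<$.

Let $\mathcal V_0$ be the class of finite linear orders. For $\alpha>0$, let
$\mathcal V_\alpha$ consist of the finite sums of $\mathbb Z$-indexed sums of
members of $\bigcup_{\beta<\alpha}\mathcal V_\beta$. The \emph{Hausdorff rank}
of a scattered order is the least $\alpha$ such that it lies in
$\mathcal V_\alpha$. Other conventions change the rank by at most $1$, which
does not affect our results.

\begin{lem}\label{lem:type}
A well-order in $\mathcal V_\alpha$ has type below $\omega^{\alpha+1}$.
\end{lem}
\begin{proof}
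This is clear for $\alpha=0$. For $\alpha>0$, a well-ordered
$\mathbb Z$-indexed sum of members of the lower classes is, by induction, a sum
of at most $\omega$ ordinals below $\omega^\alpha$. So it has type at most
$\omega^\alpha$.
\end{proof}

\begin{lem}\label{lem:dense}
Let $(v_s)_{s\in\{0,1\}^*}$ be prefixes of words of a language $L$. Assume that
$v_{s0}$ and $v_{s1}$ always extend $v_s$, that neither is a prefix of the
other, and that $v_{s0}<v_{s1}$. Then $L$ is not scattered.
\end{lem}
\begin{proof}
The set $\{00,11\}^*01$ is infinite, prefix-free and densely ordered. For each
$s$ in this set choose a word of $L$ extending $v_s$. The chosen words are
ordered like their indices.
\end{proof}

\subsection{Grammars, Schemes and Automata}

Types are built from $o$ by $\to$. The type $o$ is called \emph{ground} and has
order $0$. The order of $\sigma_1\to\dots\to\sigma_k\to o$, for $k\geq 1$, is
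one more than the largest order of a $\sigma_i$. A terminal of rank $r$ has
type $o^r\to o$.

A \emph{grammar} consists of finitely many typed nonterminals, a ground start
symbol $S$, and finitely many rules $F\,x_1\cdots x_m\to u$. Both sides of a
rule are ground, and $u$ is an applicative term over terminals, nonterminals
and the parameters $x_i$. The grammar has \emph{order $n$} if all nonterminals
have order at most $n$. Rules are applied outermost first. If the terminals are
unary letters and one constant $\mathsf e$, the \emph{language} of the grammar
consists of the words $a_1\cdots a_k$ such that $S$ rewrites to
$a_1(\cdots(a_k\,\mathsf e))$.

A grammar is \emph{safe} \cite{KNU02} if the following two conditions hold.
In every type the arguments are listed by non-increasing order. In every
right-hand side, each argument of order $k$ contains only parameters of order
at least $k$. The languages of safe grammars of order $n$ form level $n$ of the
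OI-hierarchy. They are the languages of pushdown automata of level $n$
\cite{DG86}, so they are closed under intersection with regular languages.

A \emph{scheme} is a grammar with exactly one rule for each nonterminal. It
generates a tree by exhaustive rewriting. Positions at which no terminal ever
appears do not count as leaves of the frontier. We need collapsible pushdown
automata only through the following theorem.

\begin{thm}[\cite{HMOS08}]\label{thm:hmos}
Schemes of order $n$ and tree-generating collapsible pushdown automata of level
$n$ generate the same trees.
\end{thm}

At level $0$ these are finite automata. The $\varepsilon$-contraction of a
configuration graph is defined as in \cite{Kar13}: an edge is a sequence of
$\varepsilon$-transitions followed by one other transition, and only the
reachable part is kept. If it has no infinite path, the rank of a vertex is the
supremum of the values $r+1$, where $r$ ranges over the ranks of its
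successors. The rank of the graph is the rank of its initial vertex.

A scheme is \emph{normal} if every rule has the form
\begin{equation}\label{eq:normal}
F\,\bar x\to h\,(G_1\,\bar x)\cdots(G_k\,\bar x),
\end{equation}
where the $G_j$ are nonterminals and $h$ is a terminal, a nonterminal or a
parameter. Every scheme can be made normal without changing its tree or its
order. To see this, replace each argument $u_j$ of a right-hand side by
$G_j\,\bar x$, add the rule $G_j\,\bar x\,\bar z\to u_j\,\bar z$, and repeat on
the new rules. The process ends, because each new argument is either a smaller
subterm or a fresh variable of smaller type. The order is kept, because
arguments have order below $n$ when $n\geq1$ and are ground when $n=0$.

We call \eqref{eq:normal} an \emph{output rule} if $h$ is a terminal, an
\emph{exit rule} if $h$ is a ground parameter, and a \emph{calling rule}
otherwise. We may let each calling rule emit a new unary terminal $\bullet$
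above its right-hand side. Only finitely many exit rules can be applied in a
row, since each passes to a subterm. Hence the scheme then produces a terminal
at every position, and we call it \emph{productive}. The frontier is unchanged.

\subsection{Monadic Second-Order Logic}

We write MSO for monadic second-order logic on trees.

\begin{thm}[MSO selection \cite{CS12,BCOS21}]\label{thm:select}
Let a scheme of order $n$ generate a tree $t$ with
$t\models\exists X_1\cdots\exists X_m\,\varphi$ for an MSO formula $\varphi$.
Then there are sets $U_1,\dots,U_m$ with $t\models\varphi(U_1,\dots,U_m)$ such
that $t$, with membership in the $U_i$ added to its labels, is generated by a
scheme of order $n$.
\end{thm}

Once sets are visible in the labels, we can edit the tree by changing the
output rules of a normal scheme. We can replace the subtree at each marked node
by a leaf, and we can insert a unary letter above each marked node. Neither
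operation raises the order.

\section{Deterministic Systems Define Small Ordinals}\label{sec:det}

\subsection{Heights of Trees}

Fix a unary terminal $\tau$. A node labelled $\tau$ is a \emph{tick}.

\begin{defi}
A tree $t$ is \emph{well-founded} if each of its branches contains only
finitely many ticks. Its \emph{height} is then defined by well-founded
recursion as
\[
\hgt(t):=\sup\{\hgt(t|_{p1})+1 : p\text{ is a tick of }t\}.
\]
\end{defi}

A subtree of $t$ has height at most $\hgt(t)$, and a subtree below a tick has
smaller height. Inserting nodes $\bullet$ does not change heights. We write
$t[s_j/y_j]$ for the tree obtained by substituting $s_j$ for all leaves
labelled $y_j$, simultaneously for all $j$.

\begin{lem}\label{lem:subst}
Let $t$ be well-founded. Assume that $s_j$ is well-founded and
$\hgt(s_j)\leq\beta$ whenever $y_j$ occurs in $t$. Then $t[s_j/y_j]$ is
well-founded and has height at most $\beta+\hgt(t)$.
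\end{lem}
\begin{proof}
A branch either stays in $t$ or ends up in a copy of some $s_j$, so the tree is
well-founded. We use induction on $\hgt(t)$. A tick in a copy of $s_j$
contributes at most $\beta$ to the supremum. A tick $p$ of $t$ contributes at
most $\beta+\hgt(t|_{p1})+1\leq\beta+\hgt(t)$.
\end{proof}

\subsection{The Upper Bounds}

The following proposition is proved in Sections~\ref{sec:returns}
and~\ref{sec:lower}.

\begin{prop}\label{prop:main}
Let $t$ be a well-founded tree generated by a scheme of order $n\geq1$. Then
some scheme of order $n-1$ generates a well-founded tree $t'$ with
$\hgt(t)\leq\omega^{\hgt(t')}$.
\end{prop}

\begin{cor}\label{cor:height}
A well-founded tree generated by a scheme of order $n$ has height below
$\theta_n$.
\end{cor}
\begin{proof}
Every ordinal below $\hgt(t)$ is the height of a subtree of $t$. For $n=0$ the
tree has only finitely many distinct subtrees, so its height is finite. The
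induction step is Proposition~\ref{prop:main}.
\end{proof}

To apply this to frontiers, we have to place ticks on a tree. Call a node
\emph{fertile} if it is a leaf or has a leaf below it. A \emph{skeleton} of a
tree is a set $H$ of fertile nodes with two properties. Every fertile inner
node has exactly one child in $H$. Every infinite branch of fertile nodes has
only finitely many nodes outside $H$.

\begin{lem}\label{lem:skeleton}
A tree with a scattered frontier has a skeleton.
\end{lem}
\begin{proof}
Call a fertile node \emph{bad} if its subtree has no skeleton. Skeletons
restrict to subtrees, so ancestors of bad nodes are bad.

Suppose that the bad nodes of the subtree at a bad node $v$ form a single path.
Put this path into $H$. If the path has a last node, that node is not a leaf,
and we add one of its fertile children. Inside each fertile subtree hanging off
the path, use a skeleton of that subtree. The result is a skeleton at $v$,
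which is a contradiction.

So every bad node has two incomparable bad descendants. If the root were bad,
we could iterate this and apply Lemma~\ref{lem:dense} to the set of leaves.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:det}]
For (1), consider the tree-generating automaton that simulates the given system
and branches over the available transitions. After executing a transition it
emits $\tau$ if the label was not $\varepsilon$, and $\bullet$ otherwise. Its
tree is well-founded, and the height of this tree is the rank of the
contraction. Apply Theorem~\ref{thm:hmos} and Corollary~\ref{cor:height}.

For (2), we first reduce languages to frontiers. A deterministic automaton can
generate the block tree of its language as follows. It emits $\bullet$ for each
$\varepsilon$-step. When it is about to read, it emits a node with one child
for each letter, in alphabetical order. The first time it is in an accepting
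state after reading the current word, it emits a binary node whose left child
is a leaf. The frontier of this tree is isomorphic to the ordered language.

Now let $t$ be generated by a productive scheme of order $n$ that does not use
$\tau$, and let its frontier be scattered and nonempty. Fertility and being a
skeleton are expressible in MSO. Use Lemma~\ref{lem:skeleton} and
Theorem~\ref{thm:select} to mark the fertile nodes and a skeleton $H$. Cut off
the infertile subtrees, and insert a tick above every fertile node outside $H$
other than the root. The new tree is well-founded and is generated at order
$n$.

For a fertile node $v$, let $\rho(v)$ be the height of the subtree at $v$ in
the new tree. Then $\rho(v)<\theta_n$ by Corollary~\ref{cor:height}. We claim
that the frontier of $t|_v$ lies in $\mathcal V_{\rho(v)}$. Follow the path
from $v$ that always takes the child in $H$. Each fertile node $u$ hanging off
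this path satisfies $\rho(u)<\rho(v)$. The frontier of $t|_v$ consists of three
consecutive parts:
\begin{itemize}
\item the frontiers of these nodes to the left of the path, indexed by a subset
of $\omega$;
\item at most one leaf, at the end of the path;
\item the frontiers of these nodes to the right of the path, indexed by a
subset of $\omega^*$.
\end{itemize}
The claim follows by induction on $\rho(v)$. Hence the Hausdorff rank is below
$\theta_n$. Since $\theta_n$ is a limit ordinal, Lemma~\ref{lem:type} shows
that a well-ordered frontier has type below $\omega^{\theta_n}=\theta_{n+1}$.
\end{proof}

\subsection{Optimality}

Braud and Carayol \cite{BC10} showed that every ordinal below $\theta_{n+1}$ is
the frontier of a safe scheme of order $n$. By Theorem~\ref{thm:hmos}, the
leaves of such a tree form a deterministic language of level $n$. So the bound
on order types is optimal in both settings of Theorem~\ref{thm:det}(2).

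For $\alpha<\theta_n$, the ordinal $\omega^\alpha$ is among these, and its
Hausdorff rank is at least $\alpha$ by Lemma~\ref{lem:type}. The proof above
turns its scheme into one that generates a well-founded tree of height at least
$\alpha$. Take an automaton of level $n$ for that tree, and label by
$\varepsilon$ all transitions except those that emit a tick. The contraction
then has rank at least $\alpha$. So the other two bounds are optimal as well.

\section{Decomposition into Returns}\label{sec:returns}

In this section and the next, we fix a normal scheme of order $n\geq1$ whose
calling rules emit $\bullet$. We assume that its tree is well-founded.

\subsection{Calls}

We add infinitely many \emph{names}, which are treated as nullary terminals. A
name stands for a saved continuation. A \emph{value} of type $o$ is a name. A
value of any other type is a term $G\,v_1\cdots v_m$ of that type, where $G$ is
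a nonterminal and the $v_i$ are values. A \emph{call} is a ground term
$c=F\,\bar v$, where $F$ is a nonterminal and $\bar v$ is a list of values. The
start symbol $S$ is a call. Let $T(c)$ be the tree generated from $c$.

Let \eqref{eq:normal} be the rule of $F$. There are three cases.
\begin{enumerate}
\item[(O)] For an output rule with terminal $a$, put $c_j:=G_j\,\bar v$. Then
\[
T(c)=a(T(c_1),\dots,T(c_k)).
\]
\item[(E)] For an exit rule with $h=x_i$, the tree $T(c)$ is a leaf labelled by
the name $v_i$.
\item[(C)] For a calling rule, let $J$ be the set of those $j$ for which
$c_j:=G_j\,\bar v$ is ground. Choose distinct names $y_j$, for $j\in J$, that
do not occur in $c$. Put $w_j:=y_j$ for $j\in J$ and $w_j:=G_j\,\bar v$ for
$j\notin J$. Let $\tilde h$ be $h$ if $h$ is a nonterminal, and $v_i$ if
$h=x_i$. Then $b:=\tilde h\,w_1\cdots w_k$ is a call, and
\[
T(c)=\bullet\big(T(b)[T(c_j)/y_j]\big).
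\]
\end{enumerate}
The last equation holds because outermost rewriting does not touch a ground
argument until that argument reaches the head position.

In case (C) we call $b$ the \emph{body} of $c$, and the $c_j$ with $j\in J$ its
\emph{continuations}. A \emph{return} to $c_j$ is a path from the root of
$T(b)$ to a leaf $y_j$. The body may also have leaves labelled by older names,
including names hidden inside its higher-order arguments. This is the
counterpart of a collapse, and we place no restriction on it.

\subsection{The Return Tree}

\begin{defi}
In case (C), for $j\in J$, put $e_j:=0$ if there is no return to $c_j$. Put
$e_j:=2$ if some return to $c_j$ contains a tick, and $e_j:=1$ otherwise. The
\emph{return tree} $N(c)$ is defined coinductively as follows.
\begin{itemize}
\item In case (O), $N(c)=a(N(c_1),\dots,N(c_k))$.
\item In case (E), $N(c)$ is a leaf.
\item In case (C), the root of $N(c)$ is not a tick. It has the subtree $N(b)$
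and one further subtree for each $j\in J$. This subtree is a leaf if $e_j=0$,
it is $N(c_j)$ if $e_j=1$, and it is $\tau(N(c_j))$ if $e_j=2$.
\end{itemize}
\end{defi}

The \emph{successors} of $c$ are the calls whose return trees appear in this
definition. A successor is \emph{heavy} if it is placed under a tick. This
happens in case (O) when $a=\tau$, and in case (C) when $e_j=2$. A call is
\emph{reachable} if it arises from $S$ by repeatedly passing to successors.

\begin{lem}\label{lem:wf}
For each reachable call $c$, both $T(c)$ and $N(c)$ are well-founded.
\end{lem}
\begin{proof}
Let $c'$ be a successor of $c$. Then $T(c)$ has a node $p$ such that $T(c)|_p$
arises from $T(c')$ by substituting trees for names. If $c'$ is heavy, $p$ can
be chosen strictly below a tick. This is immediate in case (O) and for a body.
For a continuation, follow a return to it, and choose one that contains a tick
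if $e_j=2$.

Substitution changes only leaves, so these paths can be concatenated. Thus an
infinite sequence of successors starting at $S$, with infinitely many heavy
steps, would give a branch of $T(S)$ with infinitely many ticks. Hence $N(S)$
is well-founded, and so are its subtrees $N(c)$. Finally, for reachable $c$,
some substitution instance of $T(c)$ is a subtree of $T(S)$. So $T(c)$ is
well-founded too.
\end{proof}

\subsection{Comparing Heights}

For reachable $c$, put $\rho(c):=\hgt(N(c))$. Every successor $c'$ satisfies
$\rho(c')\leq\rho(c)$, and the inequality is strict if $c'$ is heavy.

\begin{lem}\label{lem:bound}
Let $c$ be reachable. If a node $p$ of $T(c)$ lies strictly below a tick, then
$\hgt(T(c)|_p)<\omega^{\rho(c)}$. In particular,
$\hgt(T(c))\leq\omega^{\rho(c)}$.
\end{lem}
\begin{proof}
The second statement follows from the first by the definition of height. We
prove the first by induction on $(\rho(c),|p|)$, ordered lexicographically. The
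induction hypothesis gives
\begin{equation}\label{eq:heavy}
\hgt(T(c'))\leq\omega^{\rho(c')}<\omega^{\rho(c)}
\quad\text{for each heavy successor }c'\text{ of }c.
\end{equation}

Case (E) does not occur. In case (O), the node $p$ lies in some $T(c_j)$. If
$a=\tau$, use \eqref{eq:heavy}. Otherwise the tick also lies in $T(c_j)$, and
the induction hypothesis applies with a shorter node.

In case (C), write $p=1p'$. First suppose that $p'$ is a node of $T(b)$,
possibly a leaf. Then the tick lies in $T(b)$, so
$\hgt(T(b)|_{p'})<\omega^{\rho(c)}$ by induction. Every $y_j$ that occurs in
$T(b)|_{p'}$ is reached by a return through this tick. So the corresponding
$c_j$ is heavy. By \eqref{eq:heavy}, the finitely many trees $T(c_j)$ in
question have heights at most some $\beta<\omega^{\rho(c)}$.
Lemma~\ref{lem:subst} now gives
\[
\hgt(T(c)|_p)\leq\beta+\hgt(T(b)|_{p'})<\omega^{\rho(c)},
\]
because the ordinals below a power of $\omega$ are closed under addition.

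Otherwise $p'=p_1p_2$, where $p_1$ is a leaf of $T(b)$ labelled $y_j$, and
$T(c)|_p=T(c_j)|_{p_2}$. If $e_j=2$, use \eqref{eq:heavy}. If $e_j=1$, there is
no tick above $p_1$ in $T(b)$. The tick then lies above $p_2$ in $T(c_j)$, and
the induction hypothesis applies to $(c_j,p_2)$.
\end{proof}

\section{The Return Tree Has Lower Order}\label{sec:lower}

We generate, at order $n-1$, a tree that contains $N(S)$ together with enough
information to recover the numbers $e_j$. Put $D:=\{0,1,2\}$. An
\emph{environment} is a map $\eta$ from names to $D$.

\subsection{Removing Ground Parameters}\label{sec:remove}

For a type $\sigma=\sigma_1\to\dots\to\sigma_k\to o$, let $A(\sigma)$ be the
set of tuples over $D$ indexed by those $i$ with $\sigma_i=o$. Define
$\sigma^\dagger$ by deleting each ground $\sigma_i$ and replacing each other
$\sigma_i$ by $|A(\sigma_i)|$ copies of $\sigma_i^\dagger$. By induction, if
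$\sigma$ has order $m\geq1$, then $\sigma^\dagger$ has order $m-1$.

The new scheme has a nonterminal $F^d$ of type $\sigma^\dagger$ for each
nonterminal $F$ of type $\sigma$ and each $d\in A(\sigma)$. Its terminals are
the old ones, the constants $0,1,2$, and symbols $@_\ell$ of rank
$3^\ell+\ell$. From a parameter list $\bar x$ we obtain $\bar x^\dagger$ as
follows. Delete the ground parameters, and replace each other parameter $x$ of
type $\sigma$ by the copies $x^e$ for $e\in A(\sigma)$. All such lists are
ordered in some fixed way.

For the rule \eqref{eq:normal}, the right-hand side of $F^d\,\bar x^\dagger$ is
\begin{enumerate}
\item[(O)] $a\,(G_1^d\,\bar x^\dagger)\cdots(G_k^d\,\bar x^\dagger)$ for an
output rule;
\item[(E)] the constant $d_i$ for an exit rule with $h=x_i$;
\item[(C)] $@_{|J|}\,(h^e\,\bar u)_{e\in D^J}\,(G_j^d\,\bar x^\dagger)_{j\in J}$
for a calling rule. Here $\bar u$ lists the terms $G_j^{de'}\,\bar x^\dagger$,
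for $j\notin J$ and $e'\in A(\sigma_j)$, where $\sigma_j$ is the type of
$G_j\,\bar x$.
\end{enumerate}
This is a scheme of order $n-1$. Let $R$ be its tree.

To describe $R$, we translate values relative to an environment $\eta$. For a
list $\bar v$ of values, let $\eta(\bar v)$ be the tuple of the $\eta$-images
of those members that are names. For a value $v=G\,\bar v$ of type
$\sigma\neq o$ and for $e\in A(\sigma)$, put
\[
v^{\eta,e}:=G^{\eta(\bar v)e}\,\bar v^{\eta},
\]
where $\bar v^\eta$ lists all $v_i^{\eta,e'}$ for the non-ground members $v_i$
of $\bar v$. For a call $c=F\,\bar v$, put
$c^\eta:=F^{\eta(\bar v)}\,\bar v^\eta$.

In the three cases, one rewriting step turns $c^\eta$ into
\[
a\,c_1^\eta\cdots c_k^\eta,\qquad
\eta(v_i),\qquad
@_{|J|}\,\big(b^{\eta[\bar y\mapsto e]}\big)_{e\in D^J}\,(c_j^\eta)_{j\in J},
\]
respectively. The first two cases are immediate. For the third, write
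$\tilde h=H\,\bar v'$. Substituting the arguments for the parameters turns
$h^e\,\bar u$ into $H^{\eta(\bar v')e}\,(\bar v')^\eta\,\bar w^\eta$. This term
is $b^{\eta[\bar y\mapsto e]}$, because the $y_j$ do not occur in $c$.

Hence every node $r$ of $R$ corresponds to a pair $(c,\eta)$. At the root we
take $S$ and the constant environment $0$. For a node $r$ labelled $@_\ell$, we
write $r_e$ for its child with index $e\in D^J$ and $r^j$ for its child with
index $j\in J$.

\subsection{Computing Returns}

Define $\delta\colon D\to D$ by $\delta(0)=0$ and $\delta(1)=\delta(2)=2$. This
map is monotone and idempotent. Let $p$ be a leaf of $T(c)$ labelled by a name
$y$. Its \emph{$\eta$-grade} is $\delta(\eta(y))$ if there is a tick above $p$,
and $\eta(y)$ otherwise. Let $\gr(c,\eta)$ be the largest such grade, or $0$ if
there is no such leaf. This defines a labelling $\gr$ of the nodes of $R$.

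Call a labelling $f$ of $R$ by elements of $D$ \emph{closed} if each node $r$
satisfies the following.
\begin{itemize}
\item If $r$ is a constant $d\in D$, then $f(r)\geq d$.
\item If $r$ carries an old terminal $a$ and $r'$ is a child of $r$, then
$f(r)\geq f(r')$. If $a=\tau$, then even $f(r)\geq\delta(f(r'))$.
\item If $r$ is labelled $@_\ell$, then $f(r)\geq f(r_e)$ for every $e\in D^J$
such that $e(j)\leq f(r^j)$ for all $j\in J$.
\end{itemize}

\begin{lem}\label{lem:least}
The labelling $\gr$ is the least closed labelling of $R$. In particular, it is
MSO-definable.
\end{lem}
\begin{proof}
The first two conditions hold for $\gr$ by (E) and (O). In case (C), the
equation for $T(c)$ and the idempotence of $\delta$ give
\[
\gr(c,\eta)=\gr\big(b,\eta[y_j\mapsto\gr(c_j,\eta)]_{j\in J}\big).
\]
The third condition follows because $\gr$ is monotone in the environment.

Now let $f$ be closed, let $r$ correspond to $(c,\eta)$, and let $p$ be a leaf
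of $T(c)$ labelled by a name. We show by induction on $|p|$ that $f(r)$ is at
least the $\eta$-grade of $p$. Cases (E) and (O) are clear.

In case (C), write $p=1p'$. Suppose first that $p'$ is a leaf of $T(b)$ whose
label is none of the $y_j$. Then apply the induction hypothesis at $r_e$ for
the zero tuple $e$, and use $f(r)\geq f(r_e)$.

Otherwise $p'=p_1p_2$, where $p_1$ is a leaf of $T(b)$ labelled $y_j$ and $p_2$
is a leaf of $T(c_j)$. Let $g$ be the $\eta$-grade of $p_2$. By induction,
$f(r^j)\geq g$. Let $e$ have the entry $g$ at $j$ and $0$ elsewhere. Then
$f(r)\geq f(r_e)$. The grade of $p_1$ under $\eta[\bar y\mapsto e]$ equals the
$\eta$-grade of $p$. So the induction hypothesis at $r_e$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Make the given scheme normal and let its calling rules emit $\bullet$. Its tree
$T(S)$ is well-founded and has the same height as $t$.

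Call a node of $R$ \emph{principal} if the path to it never enters a child
$r_e$ with $e$ nonzero. At principal nodes the environment is constantly $0$.
Let $r$ be a principal node labelled $@_\ell$, and let $u(j)\in D^J$ have the
entry $1$ at $j$ and $0$ elsewhere. In the environment at $r_{u(j)}$, the name
$y_j$ has value $1$ and all other names have value $0$. Hence
\[
\gr(r_{u(j)})=e_j .
\]
By Lemma~\ref{lem:least}, the numbers $e_j$ at principal nodes are therefore
MSO-definable in $R$.

Use Theorem~\ref{thm:select} to edit $R$ at each such node $r$. Replace every
$r_e$ with $e$ nonzero by a leaf. Replace $r^j$ by a leaf if $e_j=0$, and
insert a tick above $r^j$ if $e_j=2$. The resulting tree $t'$ is generated by a
scheme of order $n-1$. It differs from $N(S)$ only by additional leaves and by
the labels of nodes that are not ticks. By Lemmas~\ref{lem:wf}
and~\ref{lem:bound}, $t'$ is well-founded and
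$\hgt(t)\leq\omega^{\hgt(t')}$.
\end{proof}

This completes the proof of Theorem~\ref{thm:det}.

\section{Nondeterministic Grammars of Order 4}\label{sec:nondet}

A \emph{computable tree} is a nonempty, decidable, prefix-closed set
$U\subseteq\N^*$. We use three standard facts \cite{Rog67}.
\begin{itemize}
\item It is $\Pi^1_1$-complete whether a computable tree has no infinite path.
\item Every computable ordinal is below the rank of some computable tree
without infinite paths.
\item A computably enumerable well-ordered language has a computable order
type.
\end{itemize}

\begin{prop}\label{prop:nondet}
From a computable tree $U$ one can compute a safe grammar of order $4$ whose
language $L\subseteq\{a,b\}^*$ has the following properties.
\begin{enumerate}
\item $L$ is well-ordered if and only if $U$ has no infinite path.
\item In that case, the order type of $L$ is at least the rank of $U$.
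\end{enumerate}
\end{prop}

The grammar guesses a sequence of bits and writes one segment $a^mb$ for each
bit. It cannot test whether the bits describe a node of $U$. Instead, we
arrange that after a wrong guess is exposed, the lengths $m$ no longer depend
on the bits. All later choices then merge in the block tree of $L$.

\subsection{A Tree of Live Words}

Represent $(n_1,\dots,n_l)\in\N^*$ by the binary word
$0^{n_1}1\cdots0^{n_l}1$. A binary word is \emph{forbidden} if it represents a
sequence outside $U$. In particular, forbidden words end in $1$. For a binary
word $y=y_1\cdots y_i$, put $\code(y):=\sum_j y_j2^{j-1}$.

By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat93}, we can
compute an integer polynomial $r(\alpha,\mu,\bar w)$ with the following
property. For $\alpha,\mu\in\N$, the equation $r(\alpha,\mu,\bar w)=0$ has a
solution $\bar w$ in natural numbers if and only if
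$(\alpha,\mu)=(\code(\sigma),2^{|\sigma|})$ for some forbidden $\sigma$. Define
\[
q(x,\bar v):=r(\alpha,\mu,\bar w)^2+(x-2\alpha-2\mu\beta)^2,
\qquad \bar v=(\alpha,\mu,\beta,\bar w),
\]
and let $k$ be the length of $\bar v$. For a binary word $y$ of length
$i\geq1$, put
\[
P(y):=\prod_{\bar v\in\{0,\dots,2^{i-1}-1\}^k}q(2\,\code(y),\bar v).
\]
This is a natural number. We call $y$ \emph{dead} if $P(y)=0$, and \emph{live}
otherwise. The empty word is live.

\begin{lem}\label{lem:dead}
Every dead word has a forbidden prefix, and all its extensions are dead. Every
infinite word with a forbidden prefix has a dead prefix.
\end{lem}
\begin{proof}
It suffices to show that a word $y$ of length $i$ is dead if and only if it has
a forbidden prefix $\sigma$ such that $r(\code(\sigma),2^{|\sigma|},\bar w)=0$
for some $\bar w$, with all these arguments below $2^{i-1}$.

Suppose that $q(2\,\code(y),\bar v)=0$. Then $\alpha=\code(\sigma)$ and
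$\mu=2^s$ for a forbidden word $\sigma$ of length $s$, and
$\code(y)=\alpha+\mu\beta$. Since $\sigma$ ends in $1$, we have
$2^{s-1}\leq\alpha<2^s$. The first inequality gives $s\leq i$. The second shows
that the first $s$ bits of $y$ are $\sigma$.

Conversely, given such $\sigma$ and $\bar w$, take
$\beta:=\lfloor\code(y)/2^{|\sigma|}\rfloor$. This is below $2^{i-1}$ because
$|\sigma|\geq1$.
\end{proof}

Let $V:=\{y0^j: y\text{ is live},\ j\in\N\}$. By Lemma~\ref{lem:dead}, $V$ is
prefix-closed, and every word of $V$ that ends in $1$ is live. We order $V$
lexicographically with the letter $1$ \emph{before} the letter $0$.

\begin{lem}\label{lem:V}
The set $V$ contains the representations of all members of $U$. It is
well-ordered if and only if $U$ has no infinite path. In that case its order
type is at least the rank of $U$.
\end{lem}
\begin{proof}
The representation of a member of $U$ has no forbidden prefix, so it is live.

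Suppose that $U$ has an infinite path. Then $V$ has an infinite branch with
infinitely many letters $1$. The words $\sigma0$, where $\sigma1$ is a prefix
of this branch, belong to $V$ and form a descending sequence.

Conversely, let $z_1>z_2>\cdots$ be a descending sequence in $V$. By K\"onig's
lemma there is an infinite word $\xi$ each of whose prefixes is a prefix of
infinitely many $z_i$. Suppose that $\xi=\sigma0^\omega$. Take some $z_i$ that
extends $\sigma$. For a suitable $m$, it equals $\sigma0^m$ or extends
$\sigma0^m1$. Some later $z_j$ extends $\sigma0^{m+1}$, and then $z_j>z_i$,
which is impossible. So $\xi$ contains infinitely many letters $1$, and
infinitely many of its prefixes are live. By Lemma~\ref{lem:dead}, $\xi$ has no
forbidden prefix. Thus it represents an infinite path of $U$.

Finally, let $V$ be well-ordered. For $u\in U$ with representation $\sigma$,
let $\lambda(u)$ be the order type of the set of words in $V$ that extend
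$\sigma$. For a child $un\in U$, the corresponding set is a subset of this one
and lies below its element $\sigma0^{n+1}$. Hence $\lambda(un)<\lambda(u)$. So
$\lambda$ at the root of $U$ is at least the rank of $U$.
\end{proof}

\subsection{Hiding the Guesses}

Make $\mathbb S:=\N\times\N$ a commutative semiring, with componentwise
addition and with
\[
(s^+,s^-)\cdot(t^+,t^-):=(s^+t^++s^-t^-,\ s^+t^-+s^-t^+).
\]
The maps $\val(s):=s^+-s^-$ and $\mass(s):=s^++s^-$ are semiring homomorphisms.
We identify $m\in\N$ with $(m,0)$.

Let $\hat q$ be the polynomial over $\mathbb S$ obtained from $q$ by replacing
each negative coefficient $-m$ by $(0,m)$. Let $|q|$ be obtained from $q$ by
taking absolute values of the coefficients. For $X\in\mathbb S$ and
$\bar v\in\N^k$ we then have
\[
\val\,\hat q(X,\bar v)=q(\val X,\bar v),\qquad
\mass\,\hat q(X,\bar v)=|q|(\mass X,\bar v).
\]

Define functions $\Pi_t\colon\mathbb S\times\N^k\to\mathbb S$ by
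\begin{equation}\label{eq:pi}
\Pi_0:=\hat q,\qquad
\Pi_{t+1}(X,\bar u):=\prod_{\bar e\in\{0,1\}^k}\Pi_t(X,2\bar u+\bar e).
\end{equation}
By induction, $\Pi_t(X,\bar u)$ is the product of the
$\hat q(X,2^t\bar u+\bar v)$ over all $\bar v\in\{0,\dots,2^t-1\}^k$.

Put $\hat0:=(1,1)$ and $\hat1:=(2,0)$. For $y=y_1\cdots y_i$, let
$X(y):=\sum_j2^{j-1}\hat y_j$. Then $\val X(y)=2\,\code(y)$. On the other hand,
$\mass X(y)=2^{i+1}-2$ depends only on $i$. For $i\geq1$, the element
$B:=\Pi_{i-1}(X(y),\bar0)$ therefore has value $P(y)$, while its mass $c_i$
depends only on $i$. Define
\begin{equation}\label{eq:len}
m(y):=
\begin{cases}
B^++B^-&\text{if }y_i=0,\\
2B^+&\text{if }y_i=1.
\end{cases}
\end{equation}
In both cases,
\[
m(y)=c_i+y_i\,P(y).
\]
Finally, put
\[
\Out(y):=a^{m(y_1)}b\;a^{m(y_1y_2)}b\cdots a^{m(y_1\cdots y_i)}b,
\qquad L:=\{\Out(y):y\in\{0,1\}^*\},
\]
with $a<b$.

\begin{lem}\label{lem:iso}
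The map $\Out$ restricts to an order isomorphism from $V$ onto $L$.
\end{lem}
\begin{proof}
Let $y$ be any binary word, and let $y'$ be its longest live prefix. Put
$z:=y'0^{|y|-|y'|}\in V$. For $i>|y'|$, the $i$-th segment of $\Out(y)$ is
$a^{c_i}b$ because the prefix of $y$ of length $i$ is dead. The $i$-th segment
of $\Out(z)$ is the same because $z_i=0$. So $\Out(y)=\Out(z)$, and $\Out$ maps
$V$ onto $L$.

Now let $z<z'$ in $V$. If $z$ is a proper prefix of $z'$, then $\Out(z)$ is a
proper prefix of $\Out(z')$. Otherwise they first differ at a position $i$ with
$z_i=1$ and $z'_i=0$. The first $i-1$ segments of the outputs agree. The word
$z_1\cdots z_i$ is live, so the $i$-th segment of $\Out(z)$ has more than $c_i$
letters $a$. That of $\Out(z')$ has exactly $c_i$. Hence $\Out(z)<\Out(z')$.
\end{proof}

\subsection{The Grammar}

Let $\nu:=(o\to o)\to o\to o$, a type of order $2$. A term of type $\nu$
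\emph{denotes} $m\in\N$ if its application to $g$ and $z$ is convertible to
$g^m(z)$. We use the usual arithmetic of Church numerals:
\begin{align*}
\mathsf{Zero}\;g\,z&\to z,&
\mathsf{Add}\;m\,m'\,g\,z&\to m\,g\,(m'\,g\,z),\\
\mathsf{One}\;g\,z&\to g\,z,&
\mathsf{Mul}\;m\,m'\,g\,z&\to m\,(m'\,g)\,z.
\end{align*}
With these, any polynomial with natural coefficients in terms of type $\nu$ can
be written as a term of type $\nu$. We use ordinary arithmetic notation for
such terms.

Let $\pi:=\nu^{k+2}\to\nu$, a type of order $3$. A function
$\mathbb S\times\N^k\to\mathbb S$ is represented by two terms of type $\pi$,
one for each component. Their arguments are $x^+,x^-,u_1,\dots,u_k$. The two
components of $\hat q$ are polynomials $q^+,q^-$ with natural coefficients in
these arguments. This gives the rules
\[
\mathsf{Init}^\pm\,x^+x^-\,\bar u\;g\,z\to q^\pm(x^+,x^-,\bar u)\;g\,z .
\]
Each component of a product in $\mathbb S$ is a polynomial with natural
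coefficients in the components of the factors. So \eqref{eq:pi} gives the rules
\[
\mathsf{Next}^\pm\,p^+p^-\,x^+x^-\,\bar u\;g\,z\to E^\pm\,g\,z .
\]
Here $p^+,p^-$ have type $\pi$, and $E^+,E^-$ are the corresponding polynomials
in the terms $p^+\,x^+x^-(2\bar u+\bar e)$ and $p^-\,x^+x^-(2\bar u+\bar e)$,
for $\bar e\in\{0,1\}^k$. If $(p^+,p^-)$ represents $\Pi_t$, then
$(\mathsf{Next}^+p^+p^-,\mathsf{Next}^-p^+p^-)$ represents $\Pi_{t+1}$.

The only nondeterministic nonterminal is $F$, of type
$\pi\to\pi\to\nu\to\nu\to\nu\to o$. The remaining rules, with $y\in\{0,1\}$,
are
\begin{align*}
S&\to F\;\mathsf{Init}^+\,\mathsf{Init}^-\,\mathsf{Zero}\;\mathsf{Zero}\;
\mathsf{One},\\
F\,p^+p^-x^+x^-\,h&\to\mathsf e,\\
F\,p^+p^-x^+x^-\,h&\to M_y\;a\;\Big(b\,\big(F\,(\mathsf{Next}^+p^+p^-)\,
(\mathsf{Next}^-p^+p^-)\;x_y^+\,x_y^-\,(2h)\big)\Big).
\end{align*}
The abbreviations stand for the following terms, in accordance with
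\eqref{eq:len}:
\begin{gather*}
(x_0^+,x_0^-):=(x^++h,\;x^-+h),\qquad (x_1^+,x_1^-):=(x^++2h,\;x^-),\\
M_0:=p^+x_0^+x_0^-\,\bar0+p^-x_0^+x_0^-\,\bar0,\qquad
M_1:=2\cdot(p^+x_1^+x_1^-\,\bar0).
\end{gather*}

\begin{proof}[Proof of Proposition~\ref{prop:nondet}]
The nonterminals $F$ and $\mathsf{Next}^\pm$ have order $4$, and the others
have smaller order. In all types the arguments are listed by non-increasing
order. The arguments of order $3$ contain no parameters other than $p^+$ and
$p^-$. The arguments of order $2$ contain only parameters of type $\pi$ or
$\nu$. The arguments of order $1$ contain no ground parameter. So the grammar
is safe.

The nonterminals other than $S$ and $F$ have one rule each and are not
recursive. Thus they merely abbreviate simply typed $\lambda$-terms, and their
reductions are confluent and terminating.

Suppose that the last rule has been used $t$ times, with the bits
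$y=y_1\cdots y_t$. By induction on $t$, the derivation next reaches the word
$\Out(y)$ followed by a single occurrence of $F$. The arguments of this
occurrence represent $\Pi_t$, $X(y)$ and $2^t$. Indeed, for the next bit $y'$,
the terms $(x_{y'}^+,x_{y'}^-)$ denote $X(yy')$, so $M_{y'}$ denotes $m(yy')$.

Hence the grammar generates $L$. Lemmas~\ref{lem:V} and~\ref{lem:iso} give the
two properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nondet}]
Languages of grammars are computably enumerable. So the well-ordered ones have
computable order types.

Conversely, let $\alpha$ be a computable ordinal. By
Proposition~\ref{prop:nondet}, some safe grammar of order $4$ generates a
well-ordered language $L$ of type greater than $\alpha$. For a suitable
$w\in L$, the set $\{v\in L:v<w\}$ has type $\alpha$. This set is the
intersection of $L$ with a regular language, so it is also generated by a safe
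grammar of order $4$.

Being well-ordered and being scattered are $\Pi^1_1$ properties.
Proposition~\ref{prop:nondet} shows that the first is $\Pi^1_1$-hard. For the
second, apply the construction to
\[
U':=\{(n_1,\dots,n_l):(\lfloor n_1/2\rfloor,\dots,\lfloor n_l/2\rfloor)\in U\}.
\]
If $U$ has no infinite path, neither does $U'$. Then $L$ is well-ordered, and
hence scattered. If $U$ has an infinite path $(n_i)_{i\geq1}$, then $V$
contains the words
\[
v_s:=0^{2n_1+s_1}1\cdots0^{2n_l+s_l}1,\qquad s=s_1\cdots s_l\in\{0,1\}^*.
\]
These satisfy the hypotheses of Lemma~\ref{lem:dense}. So $V$, and with it $L$,
is not scattered.
\end{proof}

\section{Conclusion}\label{sec:concl}

For deterministic automata, collapse adds no ordinals at any level, and
$\varepsilon_0$ is the least ordinal that no level reaches. The reason is that
the tree of returns can be generated one level lower. For nondeterministic
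automata, the ordinals stop growing at level $4$, where they already exhaust
the computable ones.

Two questions are left open. First, we do not know whether the bounds
conjectured by \'Esik and Iv\'an hold at the nondeterministic orders $2$ (the
indexed languages) and $3$. Our construction passes polynomial functions as
arguments, and for this it uses order $4$. Second, the return tree only bounds
the height. It would be interesting to compute the exact order type of a
well-ordered frontier from its scheme.

\end{document}
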